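\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}

\title{How Much Chaff Can a Judge Sift?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A judge must find the one expert among $n$ speakers, all of whom want to be chosen. She has a private signal and cannot commit to her verdict. H\"orner and Onuchic (2026) solve the case of two speakers, where commitment is worthless, and ask what happens with more. We give an answer that covers every finite information structure and every finite debate that the judge can hear. Some debate finds the expert with probability tending to one if and only if the likelihood ratio linking her signal to the expert's grows faster than $n$. If it grows more slowly, all debates fail. With $k$ independent themes, each carrying mutual information $I$, she can screen $\exp(kI+O(\sqrt k))$ speakers, and one round of rankings attains this limit. By contrast, with three or more speakers, either commitment or a conversation that she cannot hear reveals the expert with certainty.
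\end{abstract}

\section{Introduction}

A judge faces a crowd of speakers. One is an expert and the others are quacks. Each wants to be selected, and talk is cheap. The judge knows something about the subject, and she may organize the discussion as she likes. Once it is over, she selects whoever seems most likely to be the expert. How large a crowd can she screen? Can she set the quacks against one another? What does her lack of commitment cost her?

H\"orner and Onuchic (2026) study this game with two speakers. They show that a single round of messages, in which the expert is truthful, gives the judge as much as any debate or any mechanism with commitment. Their proof uses the fact that the judge and a lone quack play a zero-sum game. They close by asking about additional speakers, several themes, and debates in which speakers challenge each other. With two or more quacks the zero-sum structure is lost, since quacks also compete among themselves.

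Our main result, Theorem \ref{thm:main}, determines when the expert can be found. Let $\rho$ be the factor by which the judge's signal raises the probability of the expert's actual information. Some debate identifies the expert with probability tending to one if and only if $\rho/n\to\infty$ in probability. If $\rho/n\to0$, her success rate vanishes in every equilibrium of every debate. The class of debates is broad. It allows any finite number of rounds, cross-examination, private interviews, and hints based on the judge's signal. We require only that the judge hear everything that is said.

The two halves of the theorem need different ideas. For the upper bound, consider a quack who guesses the expert's information and then acts on his guess. A judge with commitment would deter him by rejecting both apparent experts. A judge without commitment can do so only if a third speaker looks at least as good, and we show that no successful debate makes this likely. For the lower bound, the difficulty is that the expert, the quacks and the judge must all best respond at once. We construct a spelling bee in which questioning stops when one contestant remains. Stopping makes it optimal to select the survivor, and a fixed-point adjustment of the questions makes the quacks exactly indifferent.

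Section \ref{sec:themes} takes up debates with many themes. There the threshold is set by Shannon's mutual information, and one round in which every speaker ranks the themes attains it (Theorem \ref{thm:themes}). Under affiliation, the expert ranks them truthfully. Section \ref{sec:closed} shows that the limit is caused by the judge's hearing everything without being able to commit. With three or more speakers, commitment or a closed session delivers the first best, even if she has no signal. The irrelevance of commitment is therefore special to two speakers.

\subsection{Related Literature}

Our model extends that of H\"orner and Onuchic (2026), which builds on reputational cheap talk (Ottaviani and S\o rensen, 2006). Al-Najjar and Weinstein (2008) and Feinberg and Stewart (2008) compare self-proclaimed experts using a test fixed in advance. Bloch, Dutta and Dziubi\'nski (2023) study selection by a committed planner who has outside information. Commitment is dispensable in Glazer and Rubinstein (2004) and Ben-Porath, Dekel and Lipman (2019). Kattwinkel, Niemeyer, Preusser and Winter (2026) consider two opposed agents, with and without commitment. We know of no earlier result that bounds all debates among many speakers, or that matches such a bound in equilibrium.

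Mutual information governs identification among non-strategic candidates (Willems, Kalker, Goseling and Linnartz, 2003). It also governs channel coding, where Verd\'u and Han (1994) express capacity through the distribution of the likelihood ratio. In those problems the behavior of the candidates is given. Here quacks could in principle be induced to give themselves away, as they are under commitment, and every party may deviate. Vora and Kulkarni (2020) define a different capacity, for a committed receiver facing one biased sender.

We borrow several tools. The product form of transcript probabilities is standard in long cheap talk (Aumann and Hart, 2003) and in communication complexity (Bar-Yossef, Jayram, Kumar and Sivakumar, 2004). Lemma \ref{lem:code} is a classical coding statement in the spirit of Feinstein (1954), which we prove by random coding and expurgation. Rankings as credible messages are due to Chakraborty and Harbaugh (2007); see also Jackson and Sonnenschein (2007). Hern\'andez and von Stengel (2014) use common interests to show that a best code is an equilibrium. Proposition \ref{pr:closed} is an elementary instance of ideas from implementation (Maskin, 1999) and unmediated communication (Forges, 1990).

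\section{Environment}

There are $n\ge2$ speakers and a judge. One speaker, drawn uniformly, is the expert, and each speaker knows only his own role. The expert observes $\theta\in\Theta$, the judge observes $s\in S$, and the quacks observe nothing. The sets $\Theta$ and $S$ are finite. The pair $(\theta,s)$ is independent of the roles and has law $P$, with positive marginals $g$ and $h$. The \emph{likelihood ratio} is the random variable
\[
\rho=\rho(\theta,s):=\frac{P(\theta,s)}{g(\theta)h(s)}=\frac{P(\theta\mid s)}{g(\theta)},
\]
whose distribution is always taken under $P$. An \emph{environment} is a pair $(P,n)$.

An \emph{open debate} is a finite tree. Each nonterminal node belongs either to a speaker, who chooses a message, or to a \emph{chair}. The chair's move is drawn from a fixed distribution, which may depend on $s$ and on the history. Each speaker's nodes are partitioned into information sets in any way consistent with perfect recall. In addition, he knows his role and, if he is the expert, $\theta$. At the end, the judge sees $s$ and the whole \emph{transcript} (the terminal node), and selects one speaker. That speaker gets $1$ and the others get $0$. The judge gets $1$ if he is the expert and $0$ otherwise.

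The solution concept is sequential equilibrium (Kreps and Wilson, 1982). Let $V^*$ be the supremum of the judge's payoff over all open debates and all their equilibria.

\paragraph{Modeling Choices.} Three features deserve comment.
\begin{enumerate}
\item \textbf{What speakers know.} With two speakers, knowing one's role means knowing both, as in H\"orner and Onuchic. With more, speakers who knew the expert's identity could simply name him. The expert may be imperfectly informed, since $\theta$ can be his signal of an underlying state.
\item \textbf{Procedure and verdict.} Through the chair, the judge can fix how questions are asked. She cannot fix what she will conclude. Our upper bounds also hold if she makes the chair's moves strategically, since we can treat her equilibrium behavior as the chair's. Theorem \ref{thm:themes} uses no chair.
\item \textbf{Beliefs.} Consistency rules out threats such as believing, after two speakers claim expertise, that the expert is a third who denied it.
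\end{enumerate}

\subsection{Main Result}

\begin{theorem}\label{thm:main}
Along any sequence of environments:
\begin{enumerate}
\item[(i)] $V^*\to1$ if and only if $\rho/n\to\infty$ in probability;
\item[(ii)] $V^*\to0$ if $\rho/n\to0$ in probability.
\end{enumerate}
Moreover, there is a universal constant $c>0$ such that, in every environment and for every $\gamma>0$,
\begin{align}
V^*&\le \frac{4\gamma}{n-1}+4\,\Pb[\rho>\gamma],\label{eq:upper}\\
V^*&\ge c\,\min\{1,\gamma/n\}\qquad\text{whenever }\Pb[\rho\le\gamma]\le 1/72.\label{eq:lower}
\end{align}
\end{theorem}

No bound depends on the number of signals or on the length of the debate. If $\rho$ always lies within a fixed factor of $\gamma$, then $V^*$ is of order $\min\{1,\gamma/n\}$. The best debate is then no better, up to a constant, than asking everyone for a password that takes $\gamma$ values.

As an example, take the discrete version of H\"orner and Onuchic's benchmark. The state is uniform on $\{1,\dots,K\}$, and $s$ adds noise that is uniform on $\bar\varepsilon K\le K$ consecutive integers. Then $\rho\ge1/\bar\varepsilon$, and counting the signals near the boundary gives $\Pb[\rho\ge\lambda/\bar\varepsilon]\le2/\lambda^2$ for $\lambda>1$. Hence $V^*\to1$ if and only if $n\bar\varepsilon\to0$, and $V^*\to0$ if and only if $n\bar\varepsilon\to\infty$.

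The theorem follows from an inequality that every equilibrium satisfies (Proposition \ref{pr:upper}) and from an explicit debate (Proposition \ref{pr:lower}). All proofs are in the appendix.

\subsubsection{The Quack's Incentive to Impersonate}

\begin{proposition}\label{pr:upper}
In every equilibrium of every open debate, the judge's payoff $V$ satisfies, for all $\gamma>0$,
\begin{equation}\label{eq:key}
\Pb[\rho\le\gamma]^2\le\frac{2\gamma(1-V)}{n-1}+\sqrt{\frac{n-2}{n-1}\,(1-V)}.
\end{equation}
If $s$ is independent of $\theta$, then $V=1/n$.
\end{proposition}

To read \eqref{eq:key}, imagine that two speakers both behave as experts, using independent draws from the judge's posterior $P(\cdot\mid s)$. The left side is a lower bound on the probability that both draws have likelihood ratio at most $\gamma$. On that event, either one of the two is selected or a third speaker is.

The first term on the right bounds the first possibility. A quack who draws a fake $\theta$ from the prior reproduces each such draw with at least $1/\gamma$ times its probability, and he cannot gain from doing so. The second term bounds the second possibility. A third speaker wins only when three speakers look like experts at once, and the weight of such transcripts is limited however adaptive the debate is.

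With $n=2$ the second term vanishes. The bound is then exact if the judge knows a state that is uniform on $\gamma$ values, since truth-telling gives $1-V=1/(2\gamma)$.

\subsubsection{A Spelling Bee}

For $\delta\in(0,1)$, an \emph{$(m,\delta)$-code} is a list of $m$ distinct signals $s_1,\dots,s_m$ such that $P(\Theta_j\mid s_j)\ge1-\delta$ for every $j$, where
\[
\Theta_j:=\Big\{\theta:\ P(\theta\mid s_j)>0\ \text{ and }\ \sum_{l\ne j}P(\theta\mid s_l)\le\delta P(\theta\mid s_j)\Big\}.
\]
An expert who is told that the judge's signal is on the list can usually tell which entry it is.

\begin{lemma}\label{lem:code}
Let $m\ge2$, $\delta,\varepsilon\in(0,1)$ and $\gamma>0$ satisfy
\begin{equation}\label{eq:cond}
\Pb[\rho\le\gamma]+\frac{2m}{\delta\gamma}\le\frac{\varepsilon\delta}{2}.
\end{equation}
Then every $S'\subseteq S$ with $h(S')\ge\varepsilon$ contains an $(m,\delta)$-code.
\end{lemma}

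Let $m=2^R$ with $R\ge1$, and index the entries of a code by strings in $\{0,1\}^R$. Suppose the code is public and $s=s_J$. The \emph{bee} runs as follows.

\begin{enumerate}
\item The chair draws a uniformly random order of the speakers and hides it from them.
\item In round $t=1,\dots,R$, the chair goes through the remaining speakers in this order and privately asks each for the $t$th bit of $J$. A speaker who answers incorrectly is dropped. Speakers observe only their own questions and answers.
\item Questioning stops as soon as one speaker remains, or after round $R$. The remaining speaker who comes last in the order is the \emph{survivor}.
\end{enumerate}

The judge is free to select anyone, including a speaker who was dropped.

\begin{lemma}\label{lem:bee}
Let
\begin{equation}\label{eq:delta}
m=2^R,\qquad \delta=\frac{n-1}{3(2m+n-1)}.
\end{equation}
Every $(m,\delta)$-code carries a full-support distribution $\pi$ with the following property. If $s\sim\pi$ and $\theta\sim P(\cdot\mid s)$, the bee has an equilibrium in which quacks toss fair coins, an expert with $\theta\in\Theta_j$ spells $j$, and the judge selects the survivor. Her payoff is at least $(1-\delta)\,m/(m+n-1)$.
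\end{lemma}

The stopping rule is what disciplines the judge. If everyone announced a complete guess, she might favor a wrong guess that is typical of a mistaken expert. Quacks would then crowd onto that guess. In the bee, she never hears enough from a dropped speaker to prefer him to the survivor. The distribution $\pi$ offsets the remaining differences between strings, so that quacks are willing to randomize.

The chair can induce $\pi$ by randomizing over which code to announce. This yields the lower bound.

\begin{proposition}\label{pr:lower}
If \eqref{eq:cond} and \eqref{eq:delta} hold, then $V^*\ge(1-\varepsilon)(1-\delta)\,m/(m+n-1)$.
\end{proposition}

\subsection{Many Themes}\label{sec:themes}

Now let $\theta=(\theta_1,\dots,\theta_k)$ and $s=(s_1,\dots,s_k)$, where the pairs $(\theta_t,s_t)$ are independent draws from a fixed law $P_1$ on a finite set $\Theta_1\times S_1$. Let $I$ be the mutual information of one pair, in nats. In the \emph{ranking game}, the speakers simultaneously submit rankings of the $k$ themes, and the judge selects a speaker. There is no chair.

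Suppose that $\Theta_1$ and $S_1$ are sets of real numbers. A ranking $a$, which is a permutation of $(1,\dots,k)$, is \emph{truthful} if $\theta_t<\theta_{t'}$ implies $a_t<a_{t'}$. The law $P_1$ is \emph{affiliated} if $P_1(x,y)P_1(x',y')\ge P_1(x,y')P_1(x',y)$ whenever $x\le x'$ and $y\le y'$.

\begin{theorem}\label{thm:themes}
For every $k$ and $n$, the ranking game has an equilibrium in which quacks rank uniformly at random. These equilibria can be chosen so that their payoffs $V^{\mathrm{rank}}$ satisfy, as $k\to\infty$,
\[
\frac{kI-\log n}{\sqrt k}\to+\infty\quad\Longrightarrow\quad V^{\mathrm{rank}}\to1.
\]
If $P_1$ is affiliated, they can also be chosen so that the expert ranks truthfully. Conversely,
\[
\frac{kI-\log n}{\sqrt k}\to-\infty\quad\Longrightarrow\quad V^*\to0.
\]
\end{theorem}

Each theme thus multiplies the size of the crowd that the judge can screen by $e^I$, and no open debate improves on this rate. In the equilibria we construct, the quacks' messages have the same distribution as the expert's, however many quacks there are.

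\subsection{Closed Sessions}\label{sec:closed}

A \emph{closed session} is a round of simultaneous messages that all speakers hear and the judge does not.

\begin{proposition}\label{pr:closed}
Let $n\ge3$. For every $P$, the judge selects the expert with probability one in an equilibrium of a mechanism with commitment. She also does so without commitment, in a sequential equilibrium of the game consisting of a closed session followed by one public round.
\end{proposition}

A judge with no signal therefore gets $1/n$ from the best debate that she can hear, and $1$ if she leaves the room for one round. In the closed session, the speakers answer a second claim to expertise by uniting behind a bystander. The judge goes along because she cannot tell that this has happened.

\section{Application to AI Evaluation}

H\"orner and Onuchic interpret the expert as a grounded system and the quack as an ungrounded one. Suppose an evaluator must pick the grounded system among $n$ candidates, reads all their output, and then acts on her beliefs. By Theorem \ref{thm:themes}, she needs about $(\log n)/I$ independent test queries, where $I$ measures how much she knows about each answer. Letting the systems interrogate each other cannot reduce this number to first order. Within the model, a binding selection rule removes the requirement altogether.

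\section{Concluding Remarks}

With two speakers, the judge's information limits her payoff whether or not she can commit. With more, it limits her only if she both hears everything and cannot commit. Theorem \ref{thm:main} locates that limit for all information structures.

Several questions remain. We have not computed $V^*$ exactly for a given $n$, and we have not proved the converse of part (ii) in general. The bee relies on a chair who stops asking questions when the judge would like to hear more. We dispense with the chair for independent themes, but do not know whether this is always possible. Finally, our model has one expert and uninformed quacks. Several experts could vouch for each other, and speakers who share a secret could use it to encrypt a closed session.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{0.35em}

\textbf{Al-Najjar, N., and J. Weinstein} (2008). ``Comparative Testing of Experts,'' \textit{Econometrica}, \textbf{76}, 541--559.

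\textbf{Aumann, R., and S. Hart} (2003). ``Long Cheap Talk,'' \textit{Econometrica}, \textbf{71}, 1619--1660.

\textbf{Bar-Yossef, Z., T. S. Jayram, R. Kumar, and D. Sivakumar} (2004). ``An Information Statistics Approach to Data Stream and Communication Complexity,'' \textit{Journal of Computer and System Sciences}, \textbf{68}, 702--732.

\textbf{Ben-Porath, E., E. Dekel, and B. Lipman} (2019). ``Mechanisms with Evidence: Commitment and Robustness,'' \textit{Econometrica}, \textbf{87}, 529--566.

\textbf{Bloch, F., B. Dutta, and M. Dziubi\'nski} (2023). ``Selecting a Winner with External Referees,'' \textit{Journal of Economic Theory}, \textbf{211}.

\textbf{Chakraborty, A., and R. Harbaugh} (2007). ``Comparative Cheap Talk,'' \textit{Journal of Economic Theory}, \textbf{132}, 70--94.

\textbf{Feinberg, Y., and C. Stewart} (2008). ``Testing Multiple Forecasters,'' \textit{Econometrica}, \textbf{76}, 561--582.

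\textbf{Feinstein, A.} (1954). ``A New Basic Theorem of Information Theory,'' \textit{IRE Transactions on Information Theory}, \textbf{4}, 2--22.

\textbf{Forges, F.} (1990). ``Universal Mechanisms,'' \textit{Econometrica}, \textbf{58}, 1341--1364.

\textbf{Glazer, J., and A. Rubinstein} (2004). ``On Optimal Rules of Persuasion,'' \textit{Econometrica}, \textbf{72}, 1715--1736.

\textbf{Hern\'andez, P., and B. von Stengel} (2014). ``Nash Codes for Noisy Channels,'' \textit{Operations Research}, \textbf{62}, 1221--1235.

\textbf{Hollander, M., F. Proschan, and J. Sethuraman} (1977). ``Functions Decreasing in Transposition and Their Applications in Ranking Problems,'' \textit{Annals of Statistics}, \textbf{5}, 722--733.

\textbf{H\"orner, J., and P. Onuchic} (2026). ``Separating the Wheat from the Chaff,'' arXiv:2601.00653.

\textbf{Jackson, M., and H. Sonnenschein} (2007). ``Overcoming Incentive Constraints by Linking Decisions,'' \textit{Econometrica}, \textbf{75}, 241--257.

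\textbf{Kattwinkel, D., A. Niemeyer, J. Preusser, and A. Winter} (2026). ``Eliciting Information from Opposing Factions,'' arXiv:2205.10910.

\textbf{Kreps, D., and R. Wilson} (1982). ``Sequential Equilibria,'' \textit{Econometrica}, \textbf{50}, 863--894.

\textbf{Maskin, E.} (1999). ``Nash Equilibrium and Welfare Optimality,'' \textit{Review of Economic Studies}, \textbf{66}, 23--38.

\textbf{Ottaviani, M., and P. S\o rensen} (2006). ``Reputational Cheap Talk,'' \textit{RAND Journal of Economics}, \textbf{37}, 155--175.

\textbf{Verd\'u, S., and T. S. Han} (1994). ``A General Formula for Channel Capacity,'' \textit{IEEE Transactions on Information Theory}, \textbf{40}, 1147--1157.

\textbf{Vora, A., and A. Kulkarni} (2020). ``Shannon Meets Myerson: Information Extraction from a Strategic Sender,'' arXiv:2006.10641.

\textbf{Willems, F., T. Kalker, J. Goseling, and J.-P. Linnartz} (2003). ``On the Capacity of a Biometrical Identification System,'' \textit{IEEE International Symposium on Information Theory}.
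\par}

\appendix
\section{Main Proofs}

\subsection{Proof of Proposition \ref{pr:upper}}

Fix an equilibrium. Take a sequence of completely mixed strategies for the speakers that converges to it and generates the judge's beliefs. The judge keeps her equilibrium rule throughout, and $w$ denotes the speaker she selects. We work with one term of the sequence, and $o(1)$ refers to the limit along it.

\medskip\noindent\emph{Likelihood ratios.}
For a transcript $\tau$, let $q_i(\tau)>0$ be the product of the probabilities with which speaker $i$, as a quack, makes his moves in $\tau$. Define $e_i(\tau\mid\theta)$ in the same way for speaker $i$ as an expert, and put $\ell_i(\theta)=e_i(\tau\mid\theta)/q_i(\tau)$. Given $s$ and the speakers' types, the probability of $\tau$ is a product of one such factor for each speaker and one factor for the chair.

Let $\E_0$ denote expectation when $s\sim h$ and all $n$ speakers behave as quacks. For a set $D$ of speakers, multiplying the law of $\tau$ by $\prod_{i\in D}\ell_i(\theta_i)$ gives the law under which each $i\in D$ behaves as an expert who saw $\theta_i$. Hence, for every choice of $(\theta_i)_{i\in D}$,
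\begin{equation}\label{eq:product}
\E_0\Big[\prod_{i\in D}\ell_i(\theta_i)\,\Big|\,s\Big]=1.
\end{equation}
Define
\[
L_i=\sum_\theta P(\theta\mid s)\ell_i(\theta),\qquad
A_i=\sum_{\theta:\,\rho(\theta,s)\le\gamma}P(\theta\mid s)\ell_i(\theta),\qquad
G_i=\sum_\theta g(\theta)\ell_i(\theta).
\]
Then $A_i\le L_i$ and $A_i\le\gamma G_i$. By \eqref{eq:product}, any product of the $L_i$ over distinct speakers has mean one. For $i\neq j$, \eqref{eq:product} and Jensen's inequality give
\begin{equation}\label{eq:AA}
\E_0[A_iA_j]=\E\big[\Pb[\rho\le\gamma\mid s]^2\big]\ge\Pb[\rho\le\gamma]^2.
\end{equation}

The posterior probability that $i$ is the expert is proportional to $L_i$. In the limit, any selected speaker has maximal posterior, which is at least $1/n$. There are finitely many pairs $(s,\tau)$, so uniformly
\begin{equation}\label{eq:nearmax}
L_j\le(1+o(1))L_w\quad\text{for all }j.
\end{equation}
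We go far enough along the sequence that $L_j\le\frac32L_w$. Put $T=\sum_{j\ne w}L_j$. The judge's payoff is $\E_0[L_w]/n=V+o(1)$, and therefore
\begin{equation}\label{eq:T}
\E_0[T]=n(1-V)+o(1).
\end{equation}

\medskip\noindent\emph{The quacks' incentives.}
As a quack, speaker $i$ earns $\frac1{n-1}\E_0[\mathbf 1\{w=i\}\sum_{j\ne i}L_j]$. Suppose he instead draws $\theta'\sim g$ and behaves as an expert who saw $\theta'$. He then earns $\frac1{n-1}\E_0[\mathbf 1\{w=i\}G_i\sum_{j\ne i}L_j]$. Both payoffs are continuous in the strategies, and the deviation is unprofitable in the limit. Summing over $i$ and using \eqref{eq:T},
\begin{equation}\label{eq:IC}
\E_0[G_wT]\le n(1-V)+o(1).
\end{equation}

\medskip\noindent\emph{Third parties.}
Let $U$ be the sum of $L_iL_j$ over unordered pairs that exclude $w$. Let $W$ be the sum of $L_iL_jL_l$ over all unordered triples, and let $W'$ be the same sum over triples that exclude $w$. Thus $W=W'+L_wU$ and $\E_0[W]=\binom n3$. Expanding the product $TU$, with the next sum running over ordered pairs,
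\[
TU=3W'+\sum_{\substack{i\ne j\\ i,j\ne w}}L_i^2L_j\le3W'+\tfrac32L_w\cdot2U=3W.
\]
Since $U\le T^2/2$, it follows that $U^2\le\frac T2\cdot TU\le\frac32TW$. By Cauchy--Schwarz and \eqref{eq:T},
\begin{equation}\label{eq:U}
\E_0[U]\le\sqrt{\tfrac32\,\E_0[T]\,\E_0[W]}=\binom n2\sqrt{\frac{n-2}{n-1}(1-V)}+o(1).
\end{equation}

\medskip\noindent\emph{Conclusion.}
Separating the pairs that contain $w$ from those that do not,
\[
\sum_{i<j}A_iA_j\le\gamma G_wT+U.
\]
Take expectations, apply \eqref{eq:AA}, \eqref{eq:IC} and \eqref{eq:U}, and divide by $\binom n2$. In the limit this gives \eqref{eq:key}.

If $s$ is independent of $\theta$, then $G_i=L_i$. Write $\Lambda=\sum_jL_j$. We claim that $L_wT\ge(1-o(1))L_1(\Lambda-L_1)$. This is clear if $w=1$. If $w\ne1$ and $L_1\le L_w$, it follows from
\[
L_wT-L_1(\Lambda-L_1)=(L_w-L_1)(\Lambda-L_w-L_1)\ge0.
\]
If $L_1>L_w$, it follows from $T\ge\Lambda-L_1$ and \eqref{eq:nearmax}. Because $\E_0[L_1(\Lambda-L_1)]=n-1$, inequality \eqref{eq:IC} yields $n-1\le n(1-V)$, so $V\le1/n$. The judge can always secure $1/n$. \qed

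\subsection{Proof of Lemma \ref{lem:code}}

Draw $s_1,\dots,s_{2m}$ independently from $h(\cdot\mid S')$, and define the sets $\Theta_j$ using all $2m$ entries. Fix $j$ and draw $\theta\sim P(\cdot\mid s_j)$. Since $P(\theta\mid s)=g(\theta)\rho(\theta,s)$, the event $\theta\notin\Theta_j$ implies that
\[
\rho(\theta,s_j)\le\gamma\qquad\text{or}\qquad\sum_{l\ne j}\rho(\theta,s_l)>\delta\gamma.
\]
The first event has probability at most $\Pb[\rho\le\gamma]/\varepsilon$. For $l\ne j$, the signal $s_l$ is independent of $\theta$. As $\sum_sh(s)\rho(\theta,s)=1$, we have $\E[\rho(\theta,s_l)]\le1/\varepsilon$. By Markov's inequality, the second event has probability at most $2m/(\varepsilon\delta\gamma)$.

By \eqref{eq:cond}, these probabilities sum to at most $\delta/2$. For some realization of the list, the errors $1-P(\Theta_j\mid s_j)$ therefore average at most $\delta/2$. At least $m$ entries then have error at most $\delta$, and we keep $m$ of them. They are distinct, because a repeated entry has $\Theta_j=\emptyset$. Deleting the other entries only enlarges the remaining sets $\Theta_j$. \qed

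\subsection{Proof of Lemma \ref{lem:bee}}

Suppose for now that the judge selects the survivor. A speaker learns nothing during the bee except that he is still being questioned. His reduced pure strategies are therefore the strings $a\in\{0,1\}^R$. Let his \emph{score} $r(a,J)\in\{0,\dots,R\}$ be the length of the longest common prefix of $a$ and $J$.

When a speaker is dropped in round $t$, his score is $t-1$. The eventual survivor has score at least $t-1$, and at least $t$ if he comes earlier in the order. Hence the survivor is the speaker with the highest score, with ties broken by the uniformly random order.

Let the quacks choose uniform strings. Their scores are then independent of each other, of $J$, and of the expert's score. We look for $\pi$ proportional to a vector $p\in[1/3,1]^m$. The sets $\Theta_j$ are disjoint because $\delta<1$. Let $\Sigma$ be the compact convex set of expert strategies $\sigma:\Theta\to\Delta(\{0,1\}^R)$ that play $j$ on $\Theta_j$ for every $j$.

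\medskip\noindent\emph{The expert.}
Let $x(r)$ be the probability of surviving with score $r$ against $n-1$ quacks. It is nondecreasing in $r$. With $B\sim\mathrm{Bin}(n-1,1/m)$, we have $x(R)=\E[1/(1+B)]$ and $x(R-1)\le\Pb[B=0]$. Also,
\[
x(R)\ge\Pb[B=0]+\tfrac12\Pb[B=1]\ge\Pb[B=0]\Big(1+\frac{n-1}{2m}\Big).
\]
By \eqref{eq:delta}, this gives $x(R-1)\le(1-3\delta)x(R)$.

The payoff of type $\theta$ from the string $a$ is proportional to $\sum_Jb_J\,x(r(a,J))$, where $b_J=p(J)P(\theta\mid s_J)$. If $\theta\in\Theta_j$, then
\[
\sum_{J\ne j}b_J\le\delta P(\theta\mid s_j)\le3\delta b_j.
\]
The string $j$ yields at least $b_jx(R)$. Any other string yields at most $b_j(1-3\delta)x(R)+3\delta b_jx(R)=b_jx(R)$. Thus, for every $p\in[1/3,1]^m$, some $\sigma\in\Sigma$ is a best response for all types.

\medskip\noindent\emph{The quacks.}
Fix $\sigma\in\Sigma$. Let $Y_J(r)$ be the probability, given $J$, that a quack with score $r$ survives. His payoff from $a$ is proportional to
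\[
p(a)Y_a(R)+C_a,\qquad\text{where } C_a:=\sum_{J\ne a}p(J)Y_J(r(a,J)).
\]
Let $B'\sim\mathrm{Bin}(n-2,1/m)$ and $y=\E[1/(2+B')]$. By Jensen's inequality, $y\ge m/(2m+n-1)$. A quack with score $R$ survives with probability $y$ if the expert also scores $R$. Otherwise he survives with probability $\E[1/(1+B')]\in[y,2y]$. Hence
\[
y\le Y_a(R)\le2y.
\]

Let $z(r)$ be the probability that a quack with score $r$ beats the other $n-2$ quacks. To survive with $r<R$, he must beat them and the expert must score below $R$. These events are independent given $J$, so $Y_J(r)\le\delta z(r)$. For fixed $a$ and uniform $J$, the score $r(a,J)$ has the law of a quack's score. Symmetry among the $n-1$ quacks then gives $\sum_Jz(r(a,J))=m/(n-1)$. Therefore
\[
0\le C_a\le\frac{\delta m}{n-1}=\frac{m}{3(2m+n-1)}\le\frac y3.
\]
It follows that
\[
p'(a):=\frac{y-C_a}{Y_a(R)}\in[1/3,1],
\]
and $p'$ is continuous in $(p,\sigma)$.

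Map $(p,\sigma)$ to the set of pairs $(p',\sigma')$ such that $\sigma'\in\Sigma$ is a best response given $p$. This correspondence on $[1/3,1]^m\times\Sigma$ has nonempty convex values and a closed graph. By Kakutani's theorem, it has a fixed point. There the expert best responds, and $p(a)Y_a(R)+C_a=y$ for all $a$, so quacks are indifferent among all strings. Use this $\sigma$ for every speaker, and let $\pi\propto p$.

\medskip\noindent\emph{The judge.}
Given $s=s_J$, the posterior on a speaker is proportional to the probability that an expert would give his answers, divided by the probability that a quack would. The expert spells all of $J$ with probability at least $1-\delta$. So this ratio is at least $(1-\delta)2^t$ for a speaker who gave $t$ answers, all correct. It is at most $\delta2^t$ for a speaker dropped in round $t$.

If someone is dropped in round $t$, the survivor has given at least $t-1$ correct answers. Since $\delta<1/3$, we have $(1-\delta)2^{t-1}>\delta2^t$. If several speakers remain after round $R$, they gave identical answers and have equal ratios. Selecting the survivor is thus optimal after every transcript.

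\medskip\noindent\emph{Beliefs and payoff.}
Quacks mix completely, and for every $J$ the expert is always correct with positive probability. Hence all information sets of the judge and of the quacks are reached with positive probability. The expert faces only quacks, so Bayes' rule determines his beliefs even after his own deviations. We let him continue optimally after such deviations. The resulting assessment is a sequential equilibrium. The judge's payoff is at least $(1-\delta)x(R)$, and $x(R)\ge m/(m+n-1)$ by Jensen's inequality. \qed

\subsection{Proof of Proposition \ref{pr:lower}}

Start with the measure $h$ as the remainder. While the support $S'$ of the remainder has $h(S')\ge\varepsilon$, choose a code $C\subseteq S'$ by Lemma \ref{lem:code}, and a distribution $\pi_C$ on it by Lemma \ref{lem:bee}. Subtract from the remainder the largest multiple $\lambda_C\pi_C$ that leaves it nonnegative. Each step shrinks the support, so the process ends. The final remainder is bounded by $h$ on a set of $h$-measure below $\varepsilon$. Thus $\sum_C\lambda_C>1-\varepsilon$.

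Given $s$, the chair publicly announces $C$ with probability $\lambda_C\pi_C(s)/h(s)$ and runs the corresponding bee. With the remaining probability the debate ends at once, and the judge selects uniformly. Conditional on the announcement $C$, we have $s\sim\pi_C$ and $\theta\sim P(\cdot\mid s)$. Playing the equilibrium of Lemma \ref{lem:bee} after each announcement gives the bound. \qed

\subsection{Proof of Theorem \ref{thm:main}}

\emph{Upper bounds.} Put $u=\Pb[\rho>\gamma]+\gamma/(n-1)$. By \eqref{eq:key}, $\sqrt{1-V}\ge1-2u$. Hence $V\le2(1-\sqrt{1-V})\le4u$, which is \eqref{eq:upper}. Taking $\gamma=\alpha n$ with $\alpha$ arbitrarily small proves (ii).

For any fixed $K$, taking $\gamma=Kn$ in \eqref{eq:key} gives
\[
\Pb[\rho\le Kn]^2\le4K(1-V)+\sqrt{1-V}.
\]
So $V^*\to1$ implies $\rho/n\to\infty$ in probability.

\medskip\noindent\emph{Sufficiency in (i).}
Fix $\alpha\in(0,1/2]$, and let $m$ be the power of two in $[(n-1)/\alpha,\,2(n-1)/\alpha)$. Then \eqref{eq:delta} gives $\alpha/15\le\delta\le\alpha/6$. Take $\varepsilon=\alpha$ and $\gamma=3600n/\alpha^4$. Then $2m/(\delta\gamma)\le\alpha^2/60$ and $\varepsilon\delta/2\ge\alpha^2/30$. If $\rho/n\to\infty$ in probability, then eventually $\Pb[\rho\le\gamma]\le\alpha^2/60$, so \eqref{eq:cond} holds. Proposition \ref{pr:lower} yields
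\[
V^*\ge\frac{(1-\alpha)(1-\alpha/6)}{1+\alpha}\ge1-3\alpha.
\]

\medskip\noindent\emph{The bound \eqref{eq:lower}.}
Put $M=\min\{n-1,\gamma/1296\}$. If $M<2$, then $V^*\ge1/n\ge M/(2n)$. Otherwise, let $m$ be the power of two in $(M/2,M]$, and take $\varepsilon=1/2$. Then $1/9\le\delta<1/3$, and \eqref{eq:cond} holds because $1/72+18m/\gamma\le1/36$. Proposition \ref{pr:lower} gives $V^*\ge m/(6n)\ge M/(12n)$. In both cases \eqref{eq:lower} holds with $c=1/(12\cdot1296)$. \qed

\section{Extension Proofs}

\subsection{Proof of Theorem \ref{thm:themes}}

Here $\log\rho$ is a sum of $k$ bounded i.i.d.\ terms with mean $I$. By Chebyshev's inequality, $(\log\rho-kI)/\sqrt k$ is bounded in probability. The converse thus follows from Theorem \ref{thm:main}(ii).

\medskip\noindent\emph{Equilibrium.}
A permutation $\kappa$ of the themes acts on $\theta$, on $s$ and on rankings by permuting coordinates. Call an expert strategy $\sigma$ \emph{neutral} if $\sigma(\kappa a\mid\kappa\theta)=\sigma(a\mid\theta)$ for all $\kappa$. Let the quacks rank uniformly, and let the expert use a neutral $\sigma$, whichever speaker he is. The posterior on a speaker who submits $a$ is proportional to
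\[
L(a,s)=k!\sum_\theta P(\theta\mid s)\sigma(a\mid\theta).
\]
Let the judge select uniformly among the speakers with the highest $L$, and write $\Pi(\sigma)$ for her payoff. When all submitted rankings have $L=0$, this choice is optimal under the beliefs generated by uniform trembles of the expert.

Both $P$ and $L$ are invariant under common permutations of their arguments. Any ranking can be permuted into any other, so a quack's payoff does not depend on his ranking. Quacks therefore best respond.

The set of neutral strategies is compact, and $\Pi(\sigma)=\frac1n\E_0[\max_iL(a_i,s)]$ is continuous. Here $\E_0$ draws $s\sim h$ and $n$ independent uniform rankings. Let $\sigma^*$ maximize $\Pi$ on this set. The expert's payoff against the judge's rule for $\sigma^*$ is invariant under common permutations of $(a,\theta)$. Mixing uniformly over his best rankings is therefore a neutral best response $\sigma'$. The expert's ex ante payoff equals the judge's. If $\sigma'$ gave him more than $\sigma^*$, it would give the judge more than $\Pi(\sigma^*)$ under her current rule, and so $\Pi(\sigma')>\Pi(\sigma^*)$. This is impossible. Hence $\sigma^*$ is a best response, and we have an equilibrium.

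\medskip\noindent\emph{Payoff.}
Let $\sigma_0$ mix uniformly over truthful rankings. It is neutral, so $\Pi(\sigma^*)\ge\Pi(\sigma_0)$. Let $O(\theta)$ be the set of rearrangements of $\theta$. There are $k!/|O(\theta)|$ truthful rankings. For each of them, under $\sigma_0$,
\[
L(a,s)\ge P(\theta\mid s)\,|O(\theta)|=\rho(\theta,s)\,g(O(\theta)).
\]
Given $(\theta,s)$, each quack's $L$ has mean one. By Markov's inequality and a union bound,
\[
1-\Pi(\sigma_0)\le\E\Big[\min\Big\{1,\frac{n-1}{\rho\,g(O(\theta))}\Big\}\Big].
\]
There are at most $N=(k+1)^{|\Theta_1|}$ distinct sets $O(\theta)$. Hence $g(O(\theta))\ge1/(kN)$ with probability at least $1-1/k$. Since $\log(kN)=o(\sqrt k)$, the right side vanishes when $(kI-\log n)/\sqrt k\to+\infty$.

\medskip\noindent\emph{Truthful rankings.}
Suppose that $P_1$ is affiliated. It suffices to show that $\sigma_0$ is a best response to the judge's rule for $\sigma_0$. Write $v^{tt'}$ for the vector $v$ with coordinates $t$ and $t'$ exchanged. Call a function $F(u,v)$ \emph{aligned} if it is invariant under common permutations, and $F(u,v)\ge F(u,v^{tt'})$ whenever $u_t\le u_{t'}$ and $v_t\le v_{t'}$. This property is symmetric in the two arguments.

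If $F$ and $F'$ are aligned, so is $H(u,u')=\sum_vF(u,v)F'(v,u')$, where $v$ ranges over a finite set closed under permutations. This is the composition theorem of Hollander, Proschan and Sethuraman (1977). It follows from the identity
\[
H(u,u')-H(u,u'^{\,tt'})=\sum_{v:\,v_t<v_{t'}}\big[F(u,v)-F(u,v^{tt'})\big]\big[F'(v,u')-F'(v^{tt'},u')\big].
\]

The function $\sigma_0(a\mid\theta)$ is aligned, and affiliation makes $P(\theta,s)$ aligned. As $h$ is permutation invariant, $L(a,s)$ is aligned. Let $X(a,s)$ be the probability of being selected with ranking $a$ against $n-1$ quacks. It is a nondecreasing function of $L(a,s)$, and this function is unchanged when $s$ is permuted. So $X$ is aligned, and so is $\sum_sX(a,s)P(\theta,s)$, which is $g(\theta)$ times the expert's payoff.

Exchanging two ranks that contradict $\theta$ thus weakly raises his payoff, and finitely many such exchanges lead to a truthful ranking. All truthful rankings give the same payoff by invariance. Hence $\sigma_0$ is a best response. \qed

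\subsection{Proof of Proposition \ref{pr:closed}}

Each speaker either claims or denies expertise. If exactly one speaker claims it, he is \emph{designated}. Otherwise the lowest-numbered speaker who denies it is designated, or speaker 1 if all claim it. When roles are reported truthfully, the expert is designated. A quack who deviates creates exactly two claims. Since $n\ge3$, someone else is then designated. Truthful reporting is therefore an equilibrium if the judge commits to select the designated speaker.

Without commitment, let the claims be made in the closed session. In the public round, every speaker names the designated speaker, whatever happened in the session. The judge selects uniformly among those named most often. Since $n\ge3$, no speaker is pivotal in the public round, and incentives in the session are as above.

For consistency, let each speaker misreport his role with probability $\xi^{n+1}$, and give each wrong name with probability $\xi$. Consider a profile of names in which $d_i$ speakers fail to name $i$. The probability of this profile, given that $i$ is the expert, is $(1+o(1))\xi^{d_i}$ as $\xi\to0$. The judge's limit belief is thus uniform over the speakers named most often, and her rule is optimal. \qed

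\end{document}
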